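\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{defn}{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\mbar}{\overline{m}}

\begin{document}

\title{Homology cobordism and a nonlinear Dirac equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give a short proof of the theorem of Bohr and Lee on the cobordism
invariants $m$ and $\mbar$ of $\Z_2$--homology spheres. Their theorem contains Furuta's
$10/8$ inequality, and we prove this inequality too. By solving for the connection we turn
the Seiberg--Witten equations into equations for a spinor alone. The inequality then follows
from the maximum principle, one Sobolev estimate and the ordinary $K$--theory of a lens space.
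\end{abstract}

\maketitle

\section{Introduction}

Much of what is known about homology cobordism of 3--manifolds comes from restrictions which
gauge theory places on smooth 4--manifolds. One of them is the inequality
$b_2\geq\frac54|\sigma|$ of M.~Furuta~\cite{Fu} for closed spin 4--manifolds. C.~Bohr and
R.~Lee~\cite{BL} used it to construct two cobordism invariants $m$ and $\mbar$ of
$\Z_2$--homology spheres, which detect elements of infinite order and give bounds for the
slice genus of a knot (see Theorem~\ref{main}).

For the 3--sphere their theorem is Furuta's inequality itself, and nearly all the difficulty of
the theorem lies in this case. Furuta approximates the Seiberg--Witten map by a
$\mathrm{Pin}(2)$--equivariant map of representation spheres and applies Adams operations in
equivariant $K$--theory. J.~Bryan~\cite{Br} replaced these operations by tom Dieck's character
formula, and H.~Konno~\cite[Section 3]{Ko} showed that the subgroup $\Z_4$ suffices. Together
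with the deduction in~\cite{BL}, this is the simplest earlier proof of Theorem~\ref{main} known
to us. It needs surgery to kill $b_1$, a compactness theorem for the solutions, further
estimates to pass to a map of spheres, the equivariant Thom isomorphism and the character formula.

The proof given here is shorter for two reasons. First, we use the Green operator to express
the connection in terms of the spinor. This makes surgery and gauge transformations unnecessary.
It also removes the only variables on which $\Z_4$ does not act freely, so that an approximation
of the equations is just a section of a vector bundle over a lens space. A few lines of ordinary
$K$--theory show that this section has a zero if $b^+$ is too small. Second, we look for zeros
on the unit sphere of the supremum norm, where the nonlinear term satisfies a linear estimate in
every Sobolev norm. A subsequence of the zeros therefore converges to a smooth solution, and the
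maximum principle rules out this one solution. No moduli space, map of representation spheres or
equivariant cohomology theory is needed, and the results we quote are classical facts from
topology and linear analysis.

Several ideas are borrowed. The quaternionic symmetry and the approximation by eigenspaces are
taken from~\cite{Fu}, the pointwise bound is that of P.~Kronheimer and T.~Mrowka~\cite{KM}, and
Section~\ref{fillings} condenses the argument of~\cite{BL}. Eliminating a potential by a Green
operator is a familiar device in nonlinear analysis, see for instance~\cite{BF}, although we have
not seen it applied to the $10/8$ inequality.

\section{Spin fillings of $\Z_2$--homology spheres}\label{fillings}

All manifolds are smooth, compact, connected and oriented. Let $\Sigma$ be a $\Z_2$--homology
sphere, i.e.\ a closed 3--manifold with the mod 2 homology of $S^3$. It is also a rational
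homology sphere and has a unique spin structure. By a \emph{filling} of $\Sigma$ we mean a spin
4--manifold $X$ with $\partial X=\Sigma$. Fillings exist~\cite{Ki}, and the Rokhlin invariant
$R(\Sigma)$ is $\sigma(X)$ mod 16 for any of them. A $\Z_2$--homology cobordism is a cobordism
for which the inclusion of either end is an isomorphism in mod 2 homology. The resulting
equivalence classes form a group $\Theta^3_{\Z_2}$ under connected sum.

\begin{defn}[\cite{BL}]
Write $\ell(X)=\frac54\sigma(X)-b_2(X)$ and $u(X)=\frac54\sigma(X)+b_2(X)$. Then
\[
m(\Sigma)=\sup_X\ell(X),\qquad \mbar(\Sigma)=\inf_X u(X),
\]
where $X$ ranges over the fillings of $\Sigma$.
\end{defn}

Admitting disconnected fillings would change nothing, since their components can be joined by
connected sums. Our aim is the following result, which is Theorem~1 of~\cite{BL}.

\begin{thm}\label{main}
Let $\Sigma$, $\Sigma_1$, $\Sigma_2$ be $\Z_2$--homology spheres.
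\begin{enumerate}
\item\label{finite} The supremum and the infimum above are finite and attained, and
$m(\Sigma)\leq\mbar(\Sigma)$. The two agree if and only if both vanish and $R(\Sigma)=0$.
\item\label{reverse} $m(-\Sigma)=-\mbar(\Sigma)$.
\item\label{sum} $m(\Sigma_1\#\Sigma_2)\geq m(\Sigma_1)+m(\Sigma_2)$ and
$\mbar(\Sigma_1\#\Sigma_2)\leq\mbar(\Sigma_1)+\mbar(\Sigma_2)$.
\item\label{cob} Both numbers depend only on the class of $\Sigma$ in $\Theta^3_{\Z_2}$, and
they vanish if $\Sigma$ bounds a $\Z_2$--acyclic 4--manifold.
\item\label{order} This class has infinite order in each of the following cases:
$m(\Sigma)>0$; $\mbar(\Sigma)<0$; $m(\Sigma)=0$ and $R(\Sigma)\neq0$.
\item\label{knot} For the branched double cover $\Sigma$ of a knot $K\subset S^3$ with signature
$\sigma(K)$ and slice genus $g^*(K)$,
\[
\tfrac54\sigma(K)-2g^*(K)\leq m(\Sigma)\leq\mbar(\Sigma)\leq\tfrac54\sigma(K)+2g^*(K).
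\]
\end{enumerate}
\end{thm}

We reduce this to the strict form of Furuta's inequality, which will be proved in
Sections~\ref{lens} and~\ref{dirac}.

\begin{thm}\label{closed}
A closed spin 4--manifold $Z$ with $b_2(Z)>0$ satisfies $b_2(Z)>\frac54|\sigma(Z)|$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{main}]
If $X$ and $Y$ are fillings of $\Sigma$, then $Z=X\cup-Y$ is a closed spin manifold with
$b_2(Z)=b_2(X)+b_2(Y)$ and $\sigma(Z)=\sigma(X)-\sigma(Y)$. Thus
$u(Y)-\ell(X)=b_2(Z)-\frac54\sigma(Z)$, and Theorem~\ref{closed} gives
\begin{equation}\label{key}
\ell(X)\leq u(Y),\quad\text{with equality only if } b_2(X)=b_2(Y)=0.
\end{equation}
As $\ell$ and $u$ take values in $\frac14\Z$, and $b_2=0$ forces $\sigma=0$,
statement~\ref{finite} follows.

Statement~\ref{reverse} holds because $\ell(-X)=-u(X)$, and statement~\ref{sum} because $\ell$
and $u$ are additive under boundary connected sum $\natural$.

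A $\Z_2$--homology cobordism is spin, since its second mod 2 cohomology vanishes, and it has the
rational homology of either end. Attaching it turns a filling of one end into a filling of the
other with the same $b_2$ and $\sigma$. A $\Z_2$--acyclic 4--manifold is a filling with
$\ell=u=0$, so its boundary satisfies $0\leq m\leq\mbar\leq0$. This proves statement~\ref{cob}.

Suppose that $\Sigma$ has finite order $n$ and that $m(\Sigma)=\ell(X)\geq0$. Then $\#^n\Sigma$
has a $\Z_2$--acyclic filling $Y$, and
\[
0\leq n\,\ell(X)=\ell(\natural^nX)\leq u(Y)=0 .
\]
By~\eqref{key} we have $b_2(X)=0$, so $m(\Sigma)=0$ and $R(\Sigma)=0$. This settles the first and
third cases of statement~\ref{order}, and the second is the first applied to $-\Sigma$.

Finally, the double cover of the 4--ball branched along an oriented surface of genus $g$ with
boundary $K$ is a spin manifold with $b_2=2g$ and $\sigma=\sigma(K)$. This is classical,
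see~\cite{KT,CL}; the sign convention is that of~\cite{BL}. Evaluating $\ell$ and $u$ on this
filling for $g=g^*(K)$ gives statement~\ref{knot}.
\end{proof}

\begin{remark}
A closed spin 4--manifold with an open ball removed is a filling of $S^3$. Hence $m(S^3)=0$ says
precisely that $b_2\geq\frac54|\sigma|$ for all closed spin 4--manifolds, which is why we do not
quote this inequality.
\end{remark}

\section{A computation for lens spaces}\label{lens}

The use of $K$--theory of lens spaces in theorems of Borsuk--Ulam type goes back to
J.~Vick~\cite{V} and H.~Munkholm~\cite{Mu}. In this section we prove the one such theorem that we
need. The case $N=0$ is due to A.~Pfister and S.~Stolz~\cite{PS}, and the evaluation at $-1$ and
$i$ below is a nonequivariant version of the character computations in~\cite{Br,Ko}.

Let $L$ be the quotient of $S^{2n-1}\subset\C^n$ by multiplication with $i$. Let $\xi$ be the line
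bundle over $L$ whose sections are the functions $f\colon S^{2n-1}\to\C$ with $f(iz)=if(z)$.
It is well known~\cite[Section 2.7]{At} that
\begin{equation}\label{ring}
K^0(L)=\Z[x]\big/\big((1-x)^n,\ 1-x^4\big),\qquad x=[\xi].
\end{equation}
Indeed, this is the Gysin sequence of the circle bundle $L\to\C P^{n-1}$, whose base has
$K^0=\Z[x]/((1-x)^n)$ and $K^1=0$.

\begin{lemma}\label{zero}
Let $k\geq1$, $N\geq0$ and $n=N+2k$. Every continuous map
$(f_1,f_2)\colon S^{2n-1}\to\C^N\oplus\C^k$ with $f_1(iz)=if_1(z)$ and $f_2(iz)=-f_2(z)$ has a zero.
\end{lemma}

\begin{proof}
The map is a section of $E=\xi^{\oplus N}\oplus(\xi^2)^{\oplus k}$. If it has no zero, then $E$
splits off a trivial line bundle, and so the class
$\sum_p(-1)^p[\Lambda^pE]=(1-x)^N(1-x^2)^k$ vanishes in $K^0(L)$. By~\eqref{ring} there are
$\alpha,\beta\in\Z[x]$ with
\[
(1-x)^N(1-x^2)^k=\alpha(x)(1-x)^{N+2k}+\beta(x)(1-x^4).
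\]
Putting $x=-1$ gives $\alpha(-1)=0$, so $\alpha=(1+x)\gamma$ with $\gamma\in\Z[x]$. Putting $x=i$
and taking squared absolute values gives $1=|\alpha(i)|^2=2|\gamma(i)|^2$. This is impossible, as
$|\gamma(i)|^2$ is an integer.
\end{proof}

\section{An equation for spinors}\label{dirac}

In this section we write down equations for a spinor on a closed spin 4--manifold $Z$, and we show
that they have no solution of supremum norm one, whereas Lemma~\ref{zero} produces such a solution
if $b^+(Z)$ is too small. Choose a metric on $Z$ and scale it so that its scalar curvature
satisfies $s>-2$.

We first recall some standard facts from spin geometry~\cite{LM,Mo}. The spinor bundles $S^\pm$ are
Hermitian of rank two. They carry an antilinear isometry $J$ with $J^2=-1$, which commutes with
Clifford multiplication by real forms and with the Dirac operator
$D\colon\Gamma(S^+)\to\Gamma(S^-)$. The complex index of $D$ is $-\sigma(Z)/8$. It is even, because
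$J$ makes the kernel and the cokernel quaternionic. For a real 1--form $a$, the connection
$\nabla_a=\nabla+ia$ has Dirac operator $D_a\phi=D\phi+ia\cdot\phi$, and the Weitzenb\"ock formula
reads
\begin{equation}\label{weitz}
D_a^*D_a\phi=\nabla_a^*\nabla_a\phi+\tfrac s4\phi+i\,d^+a\cdot\phi .
\end{equation}
The map $\omega\mapsto i\omega\,\cdot$ identifies real self--dual 2--forms with traceless Hermitian
endomorphisms of $S^+$. Let $q(\phi)$ be the form corresponding to $\phi\phi^*-\frac12|\phi|^2$. Then
\[
iq(\phi)\cdot\phi=\tfrac12|\phi|^2\phi,\qquad q(J\phi)=-q(\phi),
\]
the latter because $\phi$ and $J\phi$ are orthogonal and of equal length.

Let $P$ be the $L^2$--projection onto the space $\mathcal H^+$ of harmonic self--dual forms, whose
dimension is $b^+(Z)$. Put $T=2d^*G$, where $G$ is the Green operator of the Hodge Laplacian. On
self--dual forms this Laplacian equals $2d^+d^*$, so $d^+T=1-P$ there. We define
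\[
c(\phi)=i\,Tq(\phi)\cdot\phi .
\]
Since $J$ anticommutes with $i$ and changes the sign of $q$, we have $c(J\phi)=Jc(\phi)$. The
equations for $\phi\in\Gamma(S^+)$ are
\begin{equation}\label{eq}
D\phi+c(\phi)=0,\qquad Pq(\phi)=0 .
\end{equation}

\begin{lemma}\label{bound}
No smooth solution of~\eqref{eq} has $\|\phi\|_\infty=1$.
\end{lemma}

\begin{proof}
Given such a solution, put $a=Tq(\phi)$. Then $D_a\phi=0$ and $d^+a=q(\phi)$, which are the
Seiberg--Witten equations. Taking the real inner product of~\eqref{weitz} with $\phi$ gives
\[
0=\tfrac12d^*d|\phi|^2+|\nabla_a\phi|^2+\tfrac s4|\phi|^2+\tfrac12|\phi|^4 .
\]
At a point where $|\phi|$ takes its maximal value 1, the first two terms are nonnegative and the
last two add up to $\frac14(s+2)>0$, a contradiction.
\end{proof}

For an integer $r\geq0$ let $\|\cdot\|_r$ denote the Sobolev $L^2_r$--norm, which on $S^-$ we take to
be $\|(1+DD^*)^{r/2}\,\cdot\,\|_{L^2}$. The letter $C$ stands for constants depending only on $Z$,
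the metric and $r$. We use the following textbook estimates for smooth sections,
see~\cite[Chapter III]{LM} and~\cite[Chapter 13]{T}:
\begin{gather}
\|\phi\|_{r+1}\leq C\big(\|D\phi\|_r+\|\phi\|_r\big),\label{ell}\\
\|T\omega\|_r\leq C\|\omega\|_r,\qquad \|T\omega\|_\infty\leq C\|\omega\|_\infty,\label{green}\\
\|vw\|_r\leq C\big(\|v\|_\infty\|w\|_r+\|v\|_r\|w\|_\infty\big).\label{moser}
\end{gather}
The first is the elliptic estimate for $D$. The second line holds because $T$ has order $-1$; in
particular it is bounded from $L^5$ to $L^5_1\subset C^0$. The third is Moser's inequality, valid
for any fixed smooth bilinear pairing of vector bundles.

\begin{prop}\label{exist}
Suppose that $D$ has index $2k>0$ and that $b^+(Z)\leq2k$. Then~\eqref{eq} has a smooth solution
with $\|\phi\|_\infty=1$.
\end{prop}

\begin{proof}
For $\lambda=1,2,\dots$ let $V_\lambda$ and $W_\lambda$ be the sums of the eigenspaces of $D^*D$ and
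$DD^*$, respectively, with eigenvalue at most $\lambda$. Let $\pi_\lambda$ be the $L^2$--projection
onto $W_\lambda$. Both spaces are finite--dimensional and $J$--invariant, and $\pi_\lambda$ commutes
with $J$. Since $D$ matches the eigenspaces for nonzero eigenvalues, it maps $V_\lambda$ into
$W_\lambda$, and the real dimension of $V_\lambda$ exceeds that of $W_\lambda$ by $4k$.

Now use $J$ as the complex structure, so that $V_\lambda\cong\C^{N+2k}$ and $W_\lambda\cong\C^N$ for
some $N$. As $b^+(Z)\leq2k$, we may regard $\mathcal H^+$ as a real subspace of $\C^k$. For $z$ in the
unit sphere of $\C^{N+2k}$ put $\phi=z/\|z\|_\infty\in V_\lambda$ and
\[
f_1(z)=D\phi+\pi_\lambda c(\phi),\qquad f_2(z)=Pq(\phi).
\]
Then $f_1(Jz)=Jf_1(z)$ and $f_2(Jz)=-f_2(z)$. By Lemma~\ref{zero} there is a
$\phi_\lambda\in V_\lambda$ with
\begin{equation}\label{approx}
\|\phi_\lambda\|_\infty=1,\qquad D\phi_\lambda+\pi_\lambda c(\phi_\lambda)=0,\qquad Pq(\phi_\lambda)=0.
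\end{equation}

If $\|\phi\|_\infty=1$, then~\eqref{moser} and~\eqref{green} give $\|Tq(\phi)\|_\infty\leq C$ and
$\|Tq(\phi)\|_r\leq C\|\phi\|_r$. Applying~\eqref{moser} once more, we get
$\|c(\phi)\|_r\leq C\|\phi\|_r$. The projection $\pi_\lambda$ does not increase $\|\cdot\|_r$, so
\eqref{ell} and~\eqref{approx} yield
\[
\|\phi_\lambda\|_{r+1}\leq C\|\phi_\lambda\|_r
\]
with $C$ independent of $\lambda$. As $\|\phi_\lambda\|_0^2\leq\operatorname{vol}(Z)$, the sequence
$\phi_\lambda$ is bounded in every Sobolev norm. Hence a subsequence converges in $C^\infty$ to a
spinor $\phi$, and $\|\phi\|_\infty=1$. Along this subsequence
\[
\|\pi_\lambda c(\phi_\lambda)-c(\phi)\|_0\leq
\|c(\phi_\lambda)-c(\phi)\|_0+\|\pi_\lambda c(\phi)-c(\phi)\|_0\longrightarrow0,
\]
so passing to the limit in~\eqref{approx} shows that $\phi$ solves~\eqref{eq}.
\end{proof}

We can now supply the one statement left unproved in Section~\ref{fillings}.

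\begin{proof}[Proof of Theorem~\ref{closed}]
There is nothing to prove if $\sigma(Z)=0$. Otherwise orient $Z$ so that $\sigma(Z)<0$. Then $D$ has
index $2k>0$, where $\sigma(Z)=-16k$. Lemma~\ref{bound} and Proposition~\ref{exist} together force
$b^+(Z)\geq2k+1$, and therefore
\[
b_2(Z)=2b^+(Z)+16k\geq20k+2=\tfrac54|\sigma(Z)|+2.\qedhere
\]
\end{proof}

\end{document}
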